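# Landau damping of a dilute Bose gas in a box of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We evaluate the mean-field Landau damping rate of the acoustic modes of a Bose condensate in a large box of arbitrary shape. The rate is the average of a universal function over the power spectrum of the mode along billiard trajectories. Exact sum rules for this spectrum give bounds that hold for every mode, whether the trajectories are regular or chaotic. At temperatures well above the interaction energy, the rate in any convex box lies between 0.54 and 1.32 times that of the uniform gas. Two modes of a spherical box come close to these limits.*

## I. Introduction

Bose condensates are now routinely confined in optical boxes [1], and their lowest sound modes have been measured [2]. The bulk of such a gas is uniform, so it is natural to estimate Landau damping with the formula for an infinite system. For the lowest modes, however, a thermal excitation meets the wall within one period of the oscillation. The resonance responsible for the damping then depends on the shape of the container.

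The general golden-rule expression for Landau damping in a non-uniform gas was obtained by Pitaevskii and Stringari [3] and, from time-dependent mean-field equations, by Giorgini [4]. Both papers evaluate it only for the uniform gas, where it reproduces the $T^4$ law of Hohenberg and Martin [5] and the linear law first found by Szépfalusy and Kondor [6]. Giorgini later extended the theory to frequency shifts [7]. Dereziński and Pettinari recently gave a detailed analysis of the uniform rates with periodic boundary conditions [8].

For confined gases the rate has been evaluated one geometry at a time. Fedichev, Shlyapnikov and Walraven [9] reduced it to a correlation function along classical trajectories, which they computed numerically for harmonic traps. We use their idea below. Harmonic traps were also studied numerically in Refs. [10,11], where the rate was found to be very sensitive to the geometry. For a rectangular box, Rätzel et al. [12] found a rate of the same order as in the uniform gas. Bogoliubov excitations in a box of general shape follow billiard trajectories [13], and billiard power spectra are familiar from the theory of energy absorption in driven cavities [14]. We know of no result that determines or bounds the Landau rate for a general container.

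In this paper we obtain such a result. Let $n_0$ be the condensate density, $a$ the scattering length, $g=4\pi\hbar^2a/m$ and $c=(gn_0/m)^{1/2}$. For a mode of frequency $\omega=cq$, the rate of the uniform gas at $\tau=k_BT/mc^2\gg1$ is [3,4,9]

$$\gamma_0=\frac{3\pi}{8}\,k_BT\,a\,q . \tag{1}$$

As in Ref. [4], damping coefficients have the dimension of energy. We derive a formula for the rate $\gamma$ in a box of any shape, Eq. (14). From it we show that every acoustic mode of every convex box satisfies

$$0.54\left(1-\frac{1.02}{\tau}\right)\le\frac{\gamma}{\gamma_0}\le1.32 . \tag{2}$$

Without convexity, $\gamma\le1.45\,\gamma_0$ still holds, but there is no positive lower bound. The regime $\tau\gg1$ is accessible in box traps, where $gn_0/k_B$ can be as small as 2 nK [2].

These results refer to the collisionless golden-rule rate, at leading order in $\xi/L$, where $\xi=\hbar/mc$ and $L$ is the size of the box. The microscopic derivation uses Neumann walls. A wall with a healing layer is treated at the level of kinetic theory. We do not consider frequency shifts or Beliaev decay.

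Section II evaluates the coupling between the mode and the thermal excitations, and Section III gives the rate in terms of billiard trajectories. The sum rules and bounds are derived in Section IV. Section V treats specific containers.

## II. Coupling to the thermal excitations

For real mode functions the Landau rate of Refs. [3,4] reads

$$\gamma=4\pi g^2\sum_{ij}|A_{ij}|^2(f_i-f_j)\,\delta(\hbar\omega+\epsilon_i-\epsilon_j), \tag{3}$$

$$A_{ij}=\int d^3r\,\Phi_0\left[\delta\Phi_1(u_iu_j+v_iv_j+v_iu_j)+\delta\Phi_2(u_iu_j+v_iv_j+u_iv_j)\right]. \tag{4}$$

Here $\Phi_0$ is the condensate wavefunction and $(\delta\Phi_1,\delta\Phi_2)$ is the damped mode. The pair $(u_j,v_j)$ describes an excitation with energy $\epsilon_j$ and Bose factor $f_j$.

Let the gas fill a bounded container of volume $V$ with piecewise smooth walls, on which we impose Neumann conditions. To lowest order in the coupling $\Phi_0=\sqrt{n_0}$. Both $u_j$ and $v_j$ are then multiples of a real normalized eigenfunction,

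$$-\nabla^2\phi_j=k_j^2\phi_j,\qquad \partial_\nu\phi_j=0\ \text{ on the wall}.$$

The energies $e_j=\epsilon_j/mc^2$ obey $e^2=k^2\xi^2+k^4\xi^4/4$, and

$$u_j\pm v_j=S_j^{\pm1}\phi_j,\qquad S^2=\frac{e}{1+\sqrt{1+e^2}},\qquad S^{-2}=S^2+\frac2e . \tag{5}$$

The damped mode is one of these solutions. We call its eigenfunction $\phi$ and its wave number $q>0$. With $\phi_{ij}=\int d^3r\,\phi\,\phi_i\phi_j$, Eq. (4) becomes

$$A_{ij}=\frac{\sqrt{n_0}}4S_qS_iS_j\,b_{ij}\,\phi_{ij},\qquad b_{ij}=3+\frac1{S_i^2S_j^2}+\frac1{S_q^2S_j^2}-\frac1{S_q^2S_i^2}. \tag{6}$$

Only resonant pairs, $e_j=e_i+e_q$, enter Eq. (3). When the last relation in (5) is inserted into $b_{ij}$, the most singular terms cancel for such pairs, leaving

$$b_{ij}=3+S_i^2S_j^2+S_q^2(S_j^2-S_i^2)+2\left[\frac{S_j^2-S_q^2}{e_i}+\frac{S_i^2+S_q^2}{e_j}+\frac{S_j^2-S_i^2}{e_q}\right]. \tag{7}$$

Since $0\le S^2\le1$ and $0\le dS^2/de\le1/2$, we have $3\le b_{ij}\le8$.

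It is convenient to label an excitation by $y=(1+e^2)^{-1/2}$, or by the ratio $x=c/v_g$ of the sound velocity to its group velocity. Both lie between 0 and 1, and

$$x^2=\frac{y(1+y)}2,\qquad k^2\xi^2=\frac{2(1-y)}y,\qquad S^4=\frac{1-y}{1+y}. \tag{8}$$

For $e_q\to0$ one finds $S_q^2\to e_q/2$ and $b_{ij}\to2(2+y)$.

The spectrum of a finite box is discrete, so the delta function in (3) has to be smoothed. We evaluate the vertex (7) and the Bose factors at resonance and replace

$$\delta(\hbar\omega+\epsilon_i-\epsilon_j)\to\frac1{\hbar\omega}\,\delta_\eta\!\left(\frac{\epsilon_j-\epsilon_i}{\hbar\omega}-1\right).$$

The function $\delta_\eta(t)$ is continuous and non-negative, has unit area, and vanishes for $|t|\ge\eta$. We define $\gamma$ by letting $L\to\infty$ at fixed shape, $qL$, $n_0$ and $T$, and then $\eta\to0$.

Physically this requires $\hbar\omega\ll mc^2,k_BT$ and transition energies that are dense on the scale of $\gamma$. The use of Eq. (3) also requires the collisionless condition $(n_0a^3)^{1/2}k_BT\ll\hbar\omega$ [9].

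## III. Damping of the acoustic modes

Let $\mathbf r_\ell$ be the point reached after a path length $\ell$ by a specularly reflected ray that leaves $\mathbf r$ in the direction $\hat{\mathbf n}$. We define

$$C(\ell)=\int d^3r\int\frac{d\hat{\mathbf n}}{4\pi}\,\phi(\mathbf r)\,\phi(\mathbf r_\ell)=\int d\sigma(x)\,e^{iq\ell x}. \tag{9}$$

The billiard flow preserves the measure $d^3r\,d\hat{\mathbf n}$. Hence $C$ is real and positive definite, with $C(0)=1$, and its power spectrum $\sigma$ is an even probability measure. It depends only on the shape of the box and on the mode.

The matrix elements $\phi_{ij}$ are related to $\sigma$ by the standard semiclassical correspondence [15,16]. With $\hat k=(-\nabla^2)^{1/2}$ and a smooth weight $W$ of compact support in $k>0$, one has

$$\sum_{ij}W(k_i)\,\phi_{ij}^2\,e^{i(k_j-k_i)\ell}={\rm Tr}\left[W(\hat k)\,\phi\,e^{i\hat k\ell}\phi\,e^{-i\hat k\ell}\right]\longrightarrow C(\ell)\int\frac{d^3k}{(2\pi)^3}W(k) \tag{10}$$

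for $L\to\infty$ at fixed $\ell/L$.

To obtain the limit, resolve the trace in Gaussian packets of width $(L/k)^{1/2}$, across which $\phi$ is constant. The operator $e^{-i\hat k\ell}$ carries each packet a distance $\ell$ along its reflected ray [17], and the reflection phases cancel between the two exponentials. Rays that graze the wall, hit an edge or reflect infinitely often form a set of measure zero. They do not contribute because $\phi$ is bounded. No ergodicity is assumed.

Equation (10) says that $(k_j-k_i)/q$ is distributed according to $\sigma$, *independently of $k_i$*. This is the special property of a box: excitations of all energies follow the same paths and differ only in speed. For $(k_j-k_i)/q=x'$ the transition energy is $\epsilon_j-\epsilon_i\simeq\hbar\omega\,x'/x$, where $x=c/v_g(k_i)$.

Very small and very large $k_i$ can be cut off, since $b_{ij}\le8$, $S^2\le e/2$ and $\sum_j\phi_{ij}^2\le\max\phi^2=O(1/V)$. Equation (3) therefore gives

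$$\frac{\gamma}{\hbar\omega}=\frac g{4\pi}\int_0^\infty k^2dk\,S^4(2+y)^2\left(-\frac{\partial f}{\partial\epsilon}\right)\int d\sigma(x')\,\delta_\eta\!\left(\frac{x'}x-1\right). \tag{11}$$

We write $-\partial f/\partial\epsilon=k_BT\,\Theta/\epsilon^2$, where

$$\Theta=\left(\frac z{\sinh z}\right)^2,\qquad z=\frac e{2\tau}=\frac{\sqrt{1-y^2}}{2\tau y}. \tag{12}$$

We also use $dk=x\,d\epsilon/\hbar c$ and the identity $k^2\xi^2x^2S^4(2+y)^2=4(1-x^2)^2$, which follows from (8). Equation (11) becomes

$$\gamma=2\gamma_0\int_0^1\frac{dx}x\,K(x)\,\Theta(x)\int d\sigma(x')\,\delta_\eta\!\left(\frac{x'}x-1\right),$$

with

$$K(x)=\frac{16}{3\pi}\frac{(1-x^2)^2}{e^2}\left|\frac{de}{dx}\right|=\frac{8\sqrt2}{3\pi}\,\frac{(2+y)^2\sqrt{y(1-y)}}{(1+y)(1+2y)}. \tag{13}$$

The kernel $K$ vanishes at $x=0$ and $x=1$. We extend $K\Theta$ to an even continuous function that is zero for $|x|\ge1$.

For $x'>0$, the substitution $x=x'/(1+t)$ turns the integral over $x$ into $\int dt\,\delta_\eta(t)\,(K\Theta)(x)/(1+t)$. This tends uniformly to $(K\Theta)(x')$ as $\eta\to0$. Values $x'\le0$ do not contribute. Since $\sigma$ is even, we arrive at

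$$\boxed{\ \gamma=\gamma_0\int d\sigma(x)\,K(x)\,\Theta(x)\ } \tag{14}$$

All the geometry is contained in $\sigma$. The limit exists even if $\sigma$ is singular, because the spread of thermal velocities smooths the resonance.

The same coupling follows from kinetic theory, which also applies to a real wall that is thin compared with $L$. A density oscillation $\delta n\propto\phi\,e^{-i\omega t}$ is accompanied by the superfluid velocity $\mathbf v_s=g\nabla\delta n/(im\omega)$. The vanishing of the normal flow gives the Neumann condition on $\phi$.

The energy of an excitation is shifted by $(\partial\epsilon/\partial n_0)\,\delta n+\hbar\mathbf k\cdot\mathbf v_s$. Along a reflected ray $\mathbf k\cdot\nabla\phi=(k/v_g)\,d\phi/dt$. After an integration by parts in time, the resonant part of the shift is that of

$$\left(\frac{\partial\epsilon}{\partial n_0}+\frac{g\hbar k}{mv_g}\right)\delta n=gS^2(2+y)\,\delta n .$$

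For $\delta n=\sqrt{n_0}\,S_q\phi$ this is the coupling $2gA_{ij}$ of Section II. Within kinetic theory, Eq. (14) thus holds for any specularly reflecting wall.

## IV. Bounds independent of the shape

From now on we set $s=x^2$ and write $\langle\cdots\rangle$ for the average over $\sigma$. The method is the classical one of bounding $K$ by polynomials whose averages are known [18].

### A. Sum rules

Suppose that $\phi(\mathbf r_\ell)$ and its first $j-1$ derivatives with respect to $\ell$ are continuous at the reflections, and that the $j$th derivative is square integrable. Then Eq. (9) gives

$$\langle s^j\rangle=q^{-2j}\int d^3r\int\frac{d\hat{\mathbf n}}{4\pi}\left[(\hat{\mathbf n}\cdot\nabla)^j\phi\right]^2 . \tag{15}$$

The function $\phi$ itself is continuous, and $\int|\nabla\phi|^2=q^2$. For every container, therefore,

$$\langle s\rangle=\tfrac13 . \tag{16}$$

A reflection reverses only the normal component of $\hat{\mathbf n}$, and $\partial_\nu\phi=0$. Thus $\hat{\mathbf n}\cdot\nabla\phi$ is also continuous, and (15) applies with $j=2$:

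$$\langle s^2\rangle=\frac1{15q^4}\int d^3r\left[(\nabla^2\phi)^2+2|\nabla\nabla\phi|^2\right].$$

For a smooth wall we integrate the identity $\frac12\nabla^2|\nabla\phi|^2=|\nabla\nabla\phi|^2-q^2|\nabla\phi|^2$ over the box. On the wall, $\frac12\partial_\nu|\nabla\phi|^2=-\mathrm{II}(\nabla\phi,\nabla\phi)$, where $\mathrm{II}$ is the curvature form, positive for a convex box. This is Reilly's formula [19], and it yields

$$\langle s^2\rangle=\frac15-\frac2{15q^4}\oint dA\;\mathrm{II}(\nabla\phi,\nabla\phi). \tag{17}$$

On any bounded convex domain, including one with edges, Neumann eigenfunctions have square-integrable second derivatives and obey $\int|\nabla\nabla\phi|^2\le\int(\nabla^2\phi)^2$ [20]. Hence

$$\langle s^2\rangle\le\tfrac15\qquad\text{for every convex box.} \tag{18}$$

### B. Upper bounds

Since $\Theta\le1$, it suffices to bound $\langle K\rangle$. Let $K_0=25\sqrt2/9\pi\simeq1.2504$ be the value of $K$ at $y=1/2$. We first show that

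$$K\le K_0\left[1-\tfrac{13}{15}\left(s-\tfrac38\right)\right],\qquad0\le s\le1 . \tag{19}$$

Put $y=\frac12+t$ with $|t|\le\frac12$. Then $s-\frac38=t+\frac12t^2$ and $\sqrt{y(1-y)}\le\frac12-t^2$. Inequality (19) follows from the identity

$$\tfrac{25}{24}\left(1-\tfrac{13}{15}t-\tfrac{13}{30}t^2\right)(3+5t+2t^2)-\left(\tfrac52+t\right)^2\left(\tfrac12-t^2\right)=\frac{t^2(283+135t+14t^2)}{144}\ge0 .$$

Because $K=0$ for $s>1$, we obtain $K\le K_0[1-\frac{13}{30}(s-\frac38)]^2$ for all $s\ge0$. Averaging with (16) and (18) gives, for a convex box at any temperature,

$$\frac\gamma{\gamma_0}\le K_0\left[1+\frac{13}{360}+\frac{169}{900}\cdot\frac{29}{320}\right]<1.32 . \tag{20}$$

For a general box we use the maximum of $K$. If $y\ge1/2$, Eq. (19) gives $K\le K_0$. If $y\le1/2$, we use $\sqrt{y(1-y)}\le(1+2y)/2\sqrt3$ and the fact that $(2+y)^2/(1+y)$ increases with $y$. Thus, for any shape,

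$$\frac\gamma{\gamma_0}\le\frac{8\sqrt2}{3\pi}\cdot\frac{25}{12\sqrt3}<1.45 . \tag{21}$$

### C. Lower bound

Take $s_0=y_0(1+y_0)/2$ with $0<y_0<1$. On the interval $0<y<y_0$,

$$\frac{s(s_0-s)}K\propto\left(\frac{1+y}{2+y}\right)^2(1+2y)\,\sqrt y\,(1+y_0+y)\,\frac{y_0-y}{\sqrt{1-y}} .$$

Each factor has a concave logarithm. For the last one this holds because $y_0-y<1-y$. Any stationary point of this ratio is therefore its global maximum.

We choose $s_0$ so that the stationary point lies at $s=3/5$. There $y=0.70416$, $K=K_*=0.97620$ and $d\ln K/ds=-1.3766$. The condition $d\ln K/ds=1/s-1/(s_0-s)$ gives $s_0=0.9286$, which is below 1 as required. It follows that

$$K\ge\lambda\,s\,(s_0-s)\quad\text{for all }s\ge0,\qquad\lambda=\frac{5K_*}{3(s_0-3/5)} . \tag{22}$$

To include the thermal factor, suppose that $s\,\Theta\ge\Theta_1(s-s_1)$ on $0\le s\le1$, with constants $\Theta_1>0$ and $0\le s_1<s_0$. Then

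$$K\Theta\ge\lambda\,\Theta_1\,(s-s_1)(s_0-s)$$

for all $s\ge0$, since the right side is negative outside $[s_1,s_0]$. Averaging with (16) and (18), we find

$$\frac\gamma{\gamma_0}\ge\frac59K_*\,\Theta_1\left(1-\frac{3s_0-1}{s_0-3/5}\,s_1\right). \tag{23}$$

Here $\frac59K_*>0.542$, and the coefficient of $s_1$ is less than $5.44$.

The inequalities $\Theta\ge1-z^2/3$ and $\Theta\ge0$ together imply $\Theta\ge1-z/\sqrt3$. Moreover,

$$sz=\frac{(1+y)\sqrt{1-y^2}}{4\tau}\le\frac{3\sqrt3}{16\tau}.$$

We may therefore take $\Theta_1=1$ and $s_1=3/(16\tau)$. This proves the lower bound in (2) for $\tau>1.02$. For smaller $\tau$ that bound is trivial.

A second choice is useful at low temperature. Since $\Theta$ increases with $s$, we may take $s_1=5/32$, which corresponds to $y=1/4$, and $\Theta_1=\Theta(s_1)$. This gives

$$\frac\gamma{\gamma_0}\ge0.08\left(\frac{z_1}{\sinh z_1}\right)^2,\qquad z_1=\frac{\sqrt{15}}{2\tau}. \tag{24}$$

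Thus no acoustic mode of a large convex box escapes Landau damping at any $T>0$.

The constant $\frac59K_*$ is the best that (16) and (18) allow for $\tau\to\infty$. It is attained by the measure with weight $4/9$ at $s=0$ and $5/9$ at $s=3/5$.

## V. Specific containers

### A. Rectangular boxes, cylinders and coupled chambers

In a rectangular box, $\phi$ is a product of cosines and is even under reflection in each wall. The rays can then be unfolded into straight lines. The angular average in (9) gives $C(\ell)=\sin(q\ell)/q\ell$, so $d\sigma=dx/2$ on $[-1,1]$. The same argument applies to the axial modes $\phi\propto\cos qz$ of a right cylinder of any cross section. In these cases Eq. (14) reduces to

$$\gamma=\gamma_u\equiv\gamma_0\int_0^1dx\,K\,\Theta . \tag{25}$$

This is the uniform-gas rate of Refs. [3,4]. The substitution $y=\cos\theta$ shows that $\int_0^1K\,dx=1$, so $\gamma_u\to\gamma_0$ for $\tau\gg1$. In the limit considered here, the uniform formula is therefore exact for axial modes such as the one studied in Ref. [2].

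Convexity cannot be dropped from the lower bound. Consider two equal chambers joined by a hole of radius $r_0$ in a thin partition. As $r_0\to0$, the lowest mode tends to $\pm V^{-1/2}$ in the two chambers, and $q^2\propto r_0$ [21].

Only a fraction $O(r_0^2/q)=O(r_0^{3/2})$ of the rays crosses the hole within a path length of order $1/q$. Hence $C(\ell)\to1$ at fixed $q\ell$, and $\sigma$ collapses onto $x=0$. Since $K(0)=0$, we obtain $\gamma/\gamma_0\to0$.

### B. Spherical box, $\tau\gg1$

In a sphere of radius $R$ the modes are $\phi\propto j_l(qr)Y_{lM}$, where $Q=qR$ solves $j_l'(Q)=0$. A ray stays in a plane through the center. It consists of equal chords of length $2R\sin\alpha$, each subtending an angle $2\alpha\le\pi$.

In this plane $\phi$ is a sum of terms $j_l(qr)e^{im'\theta}$ with $m'=-l,-l+2,\dots,l$. Each term is multiplied by $e^{2im'\alpha}$ from one chord to the next. The spectrum along the ray therefore consists of the lines

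$$x=\frac{\nu\pi+m'\alpha}{Q\sin\alpha},\qquad\nu=0,\pm1,\pm2,\dots \tag{26}$$

We use this information in the limit $\tau\to\infty$, where $\gamma/\gamma_0=\langle K\rangle$.

*Dipole mode* ($l=1$, $Q=2.0816$). Here $m'=\pm1$, and (26) gives $s\ge1/Q^2>2/9$, that is, $y>1/3$. In this range $K/(1-s)$ increases with $y$, because its logarithmic derivative is

$$\frac1{2+y}+\frac1{2y(1-y)}-\frac1{1+y}-\frac2{1+2y}>2-\frac34-\frac65>0 .$$

At $y=1/3$ one has $K=196/45\pi$. Hence $K\ge(28/5\pi)(1-s)$ on the whole support of $\sigma$, including $s>1$. With (16) this gives $\langle K\rangle\ge56/15\pi$, and so

$$1.18<\gamma/\gamma_0<1.32\qquad\text{(dipole)}. \tag{27}$$

*Breathing mode* ($l=0$, $Q=4.4934$). Now either $s=0$ or $s\ge\pi^2/Q^2>12/25$. Since $\nabla\phi=0$ on the wall, Eq. (17) gives $\langle s^2\rangle=1/5$. The second derivative along a ray is also continuous at the reflections, so (15) applies with $j=3$:

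$$\langle s^3\rangle=\frac1{105\,q^6}\int d^3r\left[6|\nabla\nabla\nabla\phi|^2+9|\nabla\nabla^2\phi|^2\right].$$

We integrate $\frac12\nabla^2|\nabla\nabla\phi|^2=|\nabla\nabla\nabla\phi|^2-q^2|\nabla\nabla\phi|^2$ over the sphere. On the wall $\frac12\partial_r|\nabla\nabla\phi|^2=-2q^4\phi^2/R$, and $\oint\phi^2dA=2/R$. This gives $\int|\nabla\nabla\nabla\phi|^2=q^6-4q^4/R^2$, and therefore

$$\langle s^3\rangle=\frac17-\frac8{35Q^2}=0.13154 . \tag{28}$$

The polynomial $P(s)=(49-62s+25s^2)/12$ satisfies $P\ge22/25$ and

$$sP-1=\tfrac1{12}(25s-12)(s-1)^2 .$$

Together with (19), these properties imply that

$$K\le K_0\,s\left[\tfrac{53}{40}P(s)-\tfrac{13}{15}\right]$$

at $s=0$ and for all $s\ge12/25$. The three sum rules give $\langle sP\rangle=0.6018$, so that $\langle K\rangle<0.636$. Thus

$$0.54<\gamma/\gamma_0<0.64\qquad\text{(breathing)}. \tag{29}$$

In one and the same container, $\gamma/\omega$ is more than 1.8 times larger for the dipole mode than for the breathing mode. Equations (27) and (29) also show how little room is left in (2). For $\tau\to\infty$, the optimal lower constant lies between 0.54 and 0.64, and the optimal upper constant lies between 1.18 and 1.32.

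### C. Spherical box, $\tau\ll1$

At low temperature the weight $K\Theta$ concentrates at $|x|=1$. If $\sigma$ has a continuous density $\sigma'$ there, Eqs. (14) and (25) give $\gamma/\gamma_u\to2\sigma'(1)$. We evaluate this limit for the radial modes, setting $R=1$.

The half-length $h=\sin\alpha$ of the chords is distributed as $3h^2dh$. The mean square of $j_0(Qr)$ over the sphere is $3/[2(1+Q^2)]$. The line $x=\nu\pi/Qh$ has the Fourier amplitude $I_\nu/2h$, where

$$I_\nu=\int_{-h}^hdt\,j_0(Qr)\cos(Qxt),\qquad r^2=1-h^2+t^2 .$$

Changing variable from $h$ to $x$, we obtain for $x>0$

$$2\sigma'(x)=\frac{1+Q^2}x\sum_{\nu\ge1}h_\nu I_\nu^2,\qquad h_\nu=\frac{\nu\pi}{Qx}<1 .$$

At $x=1$ we substitute $w=r+t$, for which $dt/r=dw/w$. This gives $QI_\nu={\rm Si}(Q+\nu\pi)-{\rm Si}(Q-\nu\pi)$, where Si is the sine integral. Hence

$$\lim_{\tau\to0}\frac\gamma{\gamma_u}=\frac{\pi(1+Q^2)}{Q^3}\sum_{1\le\nu<Q/\pi}\nu\left[{\rm Si}(Q+\nu\pi)-{\rm Si}(Q-\nu\pi)\right]^2 . \tag{30}$$

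For the breathing mode only $\nu=1$ contributes. With ${\rm Si}(7.635)=1.528$ and ${\rm Si}(1.352)=1.222$, the ratio is $0.069$.

The $T^4$ law of the uniform gas thus survives for this mode, but its coefficient is about fifteen times smaller. At low temperature the rate probes the billiard spectrum at a single point and depends strongly on the shape. At high temperature it averages over the spectrum, and in a convex box the sum rules confine it to the range (2).

## References

[1] A. L. Gaunt, T. F. Schmidutz, I. Gotlibovych, R. P. Smith and Z. Hadzibabic, Phys. Rev. Lett. **110**, 200406 (2013).

[2] S. J. Garratt et al., Phys. Rev. A **99**, 021601(R) (2019); arXiv:1810.08195.

[3] L. P. Pitaevskii and S. Stringari, Phys. Lett. A **235**, 398 (1997).

[4] S. Giorgini, Phys. Rev. A **57**, 2949 (1998); cond-mat/9709259.

[5] P. C. Hohenberg and P. C. Martin, Ann. Phys. (N.Y.) **34**, 291 (1965).

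[6] P. Szépfalusy and I. Kondor, Ann. Phys. (N.Y.) **82**, 1 (1974).

[7] S. Giorgini, Phys. Rev. A **61**, 063615 (2000).

[8] J. Dereziński and L. Pettinari, arXiv:2602.07701 (2026).

[9] P. O. Fedichev, G. V. Shlyapnikov and J. T. M. Walraven, Phys. Rev. Lett. **80**, 2269 (1998).

[10] M. Guilleumas and L. P. Pitaevskii, Phys. Rev. A **61**, 013602 (1999); **67**, 053607 (2003).

[11] B. Jackson and E. Zaremba, New J. Phys. **5**, 88 (2003).

[12] D. Rätzel, R. Howl, J. Lindkvist and I. Fuentes, New J. Phys. **20**, 073044 (2018); arXiv:1804.11122.

[13] C. Zhang, J. Liu, M. G. Raizen and Q. Niu, Phys. Rev. Lett. **93**, 074101 (2004).

[14] A. Barnett, D. Cohen and E. J. Heller, J. Phys. A **34**, 413 (2001).

[15] M. Feingold and A. Peres, Phys. Rev. A **34**, 591 (1986).

[16] S. Zelditch and M. Zworski, Commun. Math. Phys. **175**, 673 (1996); S. Zelditch, arXiv:0903.3420.

[17] J. Ralston, in *Studies in Partial Differential Equations*, MAA Studies in Mathematics **23**, 206 (1982).

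[18] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, New York, 1966).

[19] R. C. Reilly, Indiana Univ. Math. J. **26**, 459 (1977).

[20] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, Boston, 1985), Chap. 3.

[21] Lord Rayleigh, *The Theory of Sound*, Vol. 2 (Macmillan, London, 1896), Chap. XVI.
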